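Claude

*Autonomous unpublished manuscript*

*Original Article*

# Proximal Causal Learning with $d+2$ Proxies

**Abstract**

Proximal causal learning corrects for an unmeasured confounder by means of two disjoint sets of proxies, each rich enough to reflect the whole confounder. When the confounder has $d$ dimensions and each proxy measures one feature of it, this calls for $2d$ proxies. We show that $d+2$ can suffice. For instance, one noisy measurement of each coordinate of a confounder supported on a cube, together with two noisy monotone summary scores, identifies the confounder's law, every error law and the causal effect. The summaries may be unknown and nonadditive. The errors may be biased, heteroskedastic and of unknown form, provided that smooth functions admit bridge functions. No genericity condition is imposed. The same count holds for compositional confounders and for smooth convex supports. For compositions it is exact: for every $d\ge2$, $d+1$ proxies can leave even the sign of the effect unidentified. We also treat time-varying confounding with one proxy per confounder per visit, and prove that the causal effect can be estimated at a polynomial rate.

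## 1 Introduction

Unmeasured confounding seldom has a single source. A patient's treatment and prognosis may both depend on immune, renal, cardiac and cognitive function, none of which is recorded exactly. The proximal framework of Tchetgen Tchetgen et al.$^{1}$, which builds on Miao et al.$^{2}$, accepts that recorded covariates are only proxies of such factors. It asks for a set $Z$ of treatment proxies that is complete for the confounder $U$, and a disjoint set $W$ of outcome proxies that supports a bridge function. If each proxy reflects one scalar feature of a $d$-dimensional $U$, each set needs $d$ members. Later work retains this duplication$^{3,4}$. Yet most studies measure each construct once.

Methods that recover the law of $U$ itself ask for more. They use two groups of measurements that each determine $U$, and a third that separates its values. This structure appears in linear factor analysis$^{5}$, is the usual way of applying Kruskal's theorem$^{6}$, and underlies the nonparametric literature$^{7,8}$, where it leads to $2d+1$ scalar measurements. The recent general treatment by Guo et al.$^{9}$ uses three proxies for each latent variable. Smaller counts are known under further restrictions: for generic linear factor models$^{10}$, for errors that are additive and independent of the signal$^{11}$, and for generic models with finitely many latent classes$^{12}$.

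This paper shows that the duplication is unnecessary even with continuous confounders, nonlinear features and nonclassical errors. Under a condition on the support of $U$, it is enough that the confounder remains determined when two features are deleted. The number of spare proxies is then two, whatever the dimension.

A discrete example conveys the idea. Let $U_1,\dots,U_d$ be binary, with $d\geq 2$ and all patterns possible. Let $L_j$ be a misclassified version of $U_j$, and let $L_{d+1},L_{d+2}$ be misclassified versions of the total $S=\sum_jU_j$. Errors are independent given $U$, and the misclassification matrices are unknown but invertible. Consider the observable equation
$$E\{h(L_1)\,\tilde h(L_{d+1})\mid L_2,\dots,L_d,L_{d+2}\}=0.\tag{1}$$
Put $\varphi(U_1)=E\{h(L_1)\mid U_1\}$ and $\psi(S)=E\{\tilde h(L_{d+1})\mid S\}$. Because $(U_2,\dots,U_d,S)$ determines $U$, equation (1) holds exactly when $\varphi(U_1)\psi(S)=0$ almost surely. The only impossible values of $(U_1,S)$ are $(0,d)$ and $(1,0)$. Hence the nonzero solutions have $\varphi$ proportional to $1(U_1=0)$ or to $1(U_1=1)$. Scaling the two corresponding functions $h$ to sum to one yields the inverse misclassification matrix of $L_1$, although $U_1$ was measured only once.

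Our proof develops this observation for continuous confounders. Variation in supports has been used for identification by D'Haultfœuille and Février$^{13}$, who let the support of each measurement move with a scalar latent variable. Here the relevant supports are those of the latent features, and the proxies may have full support. Hidden patterns of zeros in finite tensors are studied by Brooksbank et al.$^{14}$. We also borrow two ideas from analysis: linear maps that preserve disjointness are local$^{15}$, and local operators are differential operators$^{16}$.

Section 2 sets out the model. Section 3 gives the identification results for a point exposure and the matching impossibility result. Section 4 treats longitudinal studies, and Section 5 treats estimation. Proofs are in the Appendix.

## 2 Notation and definitions

Let $A$ be a treatment with finitely many levels, $Y$ a bounded outcome and $Y_a$ the potential outcome. The target is $\beta(a)=E(Y_a)$. We assume
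$$Y=Y_A,\qquad Y_a\perp\!\!\!\perp A\mid U,\qquad \Pr(A=a\mid U)>0,\tag{2}$$
so that $\beta(a)=E\{\mu(a,U)\}$ with $\mu(a,u)=E(Y\mid A=a,U=u)$. Accurately measured covariates can be conditioned on in the identification results, and are suppressed.

The confounder has compact support $\Omega\subset\mathbb R^d$. The proxy $L_j$ measures an unknown scalar *feature* $V_j=g_j(U)$, $j=1,\dots,p$. Throughout, $g=(g_1,\dots,g_p)$ is smooth (that is, $C^\infty$) near $\Omega$ and one-to-one on $\Omega$. Its Jacobian on $\Omega$ keeps rank $d$ when any one row is removed. Write $M=g(\Omega)$, $\pi_j$ for the $j$th coordinate projection, and $I_j=\pi_j(M)$. Let $O$ collect any further observed variables that one wishes to use. It may be empty, and it may depend on $U$ in any way.

**A1 (measurement).** $L_1,\dots,L_p,O$ are mutually independent given $U$. The law of $L_j$ given $U$ is a weakly continuous function of $V_j$. We write $K_jh(x)=E\{h(L_j)\mid V_j=x\}$.

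**A2 (bridges).** For every $j$ and every smooth $\varphi$, there is a bounded continuous $h$ with $K_jh=\varphi$ on $I_j$. We call $h$ a *bridge* of $\varphi$.

A2 is a one-dimensional version of the bridge assumption of proximal learning, made for all smooth functions. It holds for additive Laplace or gamma errors, and for a large nonclassical family. Let $L_j$ be the position, at an independent unit exponential time, of a diffusion started at $V_j$ with arbitrary bounded smooth drift and volatility. If $\mathcal G$ is the generator and $\varphi$ is cut off outside a neighborhood of $I_j$, then $\varphi-\mathcal G\varphi$ is a bridge by Dynkin's formula. Such a proxy may also be reported on any unknown continuous, strictly increasing scale. A2 excludes Gaussian errors. It also excludes discrete proxies of a continuous feature, for which identification is known to fail$^{17}$.

Fix a collection $\mathcal E$ of pairs $\{i,k\}\subset\{1,\dots,p\}$ in which every index appears. Let $V_{-ik}$ denote $V$ without its entries $i$ and $k$.

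**A3 (leave-two-out completeness).** For $\{i,k\}\in\mathcal E$ and bounded $F$, the equation $E\{F(U)\mid V_{-ik},O\}=0$ implies $F(U)=0$ almost surely.

A3 is automatic when $V_{-ik}$ determines $U$.

The last condition concerns only the shape of $M$. A *shadow system* consists of families $\mathcal C_j$ of closed subsets of $I_j$, $j=1,\dots,p$, with two properties. First, $\mathcal C_j$ contains $\varnothing$ and $I_j$, and is stable under arbitrary intersections and closures of arbitrary unions. Second, $\mathcal C_i$ contains the *shadow*
$$\operatorname{cl}\,\pi_i\{v\in M:\ v_k\in G,\ v_l\notin C_l\text{ for all }l\ne i,k\}\tag{3}$$
whenever $\{i,k\}\in\mathcal E$, $G\subset\mathbb R$ is open and $C_l\in\mathcal C_l$.

**A4 (rigid support).** Every shadow system contains all singletons.

Informally, the range left to one feature when others are restricted must vary enough to tell its values apart. Result 2 verifies this for standard supports.

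## 3 Proximal identification with shared proxies in point exposure studies

The first result identifies the whole measurement model, up to the unavoidable choice of scale for each feature.

**Result 1.** *Consider two models satisfying A1–A4 with the same $\mathcal E$, the second marked by primes. Their supports, features and error laws may all differ. If they give the same law to $(L,O)$, then there are homeomorphisms $\sigma_j:I_j'\to I_j$ such that $(\sigma_1(V_1'),\dots,\sigma_p(V_p'),L,O)$ in the second model has the law of $(V,L,O)$ in the first.*

**Result 2.** *A3 and A4 hold, with $p=d+2$, in each of the following designs.*

*(a) **Cube.** $\Omega=[0,1]^d$ and $V_j=U_j$ for $j\le d$. The summaries $V_{d+1},V_{d+2}$ have nowhere vanishing first partial derivatives, and they may coincide. $\mathcal E$ consists of the pairs containing $d+1$.*

*(b) **Composition.** The support of $(V_1,\dots,V_{d+1})$ is the simplex $\{v_j\ge0,\ \sum v_j=1\}$. The summary $V_{d+2}$ is a function of these parts whose $d+1$ partial derivatives are distinct at every point. $\mathcal E$ consists of the pairs containing $d+2$.*

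*(c) **Smooth convex support.** $d\ge3$, $\Omega$ is a convex body whose boundary is smooth with positive curvature, and $V_j=U_j$ for $j\le d$. Any $d$ of the features form a one-to-one map on $\Omega$ with nonsingular Jacobian. $\mathcal E$ consists of all pairs.*

Apart from its support, the law of $U$ is unrestricted.

To pass to causal effects, split the proxies into treatment proxies $Z$, outcome proxies $W$ and *shared* proxies $N$, with
$$(W,N)\perp\!\!\!\perp(A,Z)\mid U,\qquad Y\perp\!\!\!\perp(Z,N)\mid A,U.\tag{4}$$
Thus $Z$ may cause $A$, $W$ may cause $Y$, and $N$ causes neither. When $N$ is empty, (4) is the usual pair of proximal conditions. In the original framework$^{1}$ each variable in $N$ is assigned to one of the two sets. Here it serves in both.

**Result 3.** *Assume (2), (4) and A1–A4. Suppose that, for bounded $F$, each of the equations*
$$E\{F(U)\mid W,N\}=0,\qquad E\{F(U)\mid Z,N,A=a\}=0\tag{5}$$
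*implies $F(U)=0$ almost surely. Then $\beta(a)$ is identified. The condition on (5) is automatic if the features measured by $N$ determine $U$.*

In particular, take any design of Result 2 with $L_1,\dots,L_d$ shared. Then $\beta(a)$ is identified under (2), (4), A1 and A2, and each of the last two proxies may be a cause of the treatment or a cause of the outcome. The step from Result 1 to Result 3 is the effect restoration argument of Kuroki and Pearl$^{18}$.

The count $d+2$ cannot be lowered in general.

**Result 4.** *For every $d\ge2$ there is a family of models, indexed by $|\epsilon|\le1/10$, with the following properties. The confounder is a composition of $d+1$ parts with a smooth positive density on the simplex. Each part has one proxy, $A$ and $Y$ are binary, and (2), A1 and A2 hold with $O=(A,Y)$. The law of $(L_1,\dots,L_{d+1},A,Y)$ does not depend on $\epsilon$, while $\beta(1)-\beta(0)$ has the sign of $\epsilon$ for all small $\epsilon$.*

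Adding a proxy for any summary allowed in Result 2(b) restores identification. For compositional confounders, $d+2$ is therefore the exact number of proxies that guarantees identification.

**Remark 1.** A rich outcome can replace one proxy. In design (a), drop the second summary and take $O=(A,Y)$. The proof of A4 is unchanged, and A3 asks that $(U_{-j},A,Y)$ be complete for the single remaining coordinate $U_j$. Suppose that $Y=\mu(A,U)+e$, where $\mu(a,\cdot)$ is strictly monotone in each coordinate and $e$ is independent of $(A,U)$ with characteristic function nonzero on a dense set. Then A3 follows from the uniqueness theorem for Fourier transforms, and $d+1$ shared proxies suffice. In the same way, the second summary may be placed in $O$ and measured with Gaussian error.

**Remark 2.** A4 cannot be omitted from Result 1. Let $H\subset\{0,1\}^7$ be the Hamming code and $H^\perp$ its dual. Put $k_0=(3,2)$, $k_1=(1,1)$, $k_0'=k_0+k_1$ and $k_1'=k_0-k_1$. The MacWilliams identity$^{19}$ gives
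$$\sum_{c\in H^\perp}\bigotimes_j k'_{c_j}=8\sum_{c\in H}\bigotimes_j k_{c_j}.$$
After normalization, one law of seven binary proxies has representations with 8 and with 16 latent states. Both satisfy A1–A3, because any two words of either code differ in at least three places.

## 4 Proximal identification with shared proxies in longitudinal studies

Suppose that at visits $t=0,\dots,J-1$ an unmeasured confounder $U(t)\in[0,1]^d$ precedes a treatment $A(t)$, and let overbars denote histories. Existing longitudinal results$^{1,20}$ use two sets of proxies for the confounder history, which amounts to $2dJ$ scalar measurements. One set per visit is known to suffice when the confounder is Markov$^{21}$. The next result places no Markov restriction on the confounder, on its response to past treatment, or on treatment assignment.

**Result 5.** *Suppose that $\overline U$ has support $[0,1]^{dJ}$ and that each of its coordinates has one proxy. Two further proxies measure summaries of $\overline U$ with nowhere vanishing partial derivatives, such as markers of cumulative disease burden. Assume A1 and A2 with $O=(\overline A,Y)$. Assume also consistency, positivity and sequential exchangeability given the confounder history. Then $\beta(\overline a)=E(Y_{\overline a})$ is identified from these $dJ+2$ proxies, and equals*
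$$\int E(Y\mid\overline a,\overline u)\prod_{t=0}^{J-1}dF\{u(t)\mid\overline u(t-1),\overline a(t-1)\}\tag{6}$$
*evaluated in any model of this kind that reproduces the observed law.*

Expression (6) is Robins' g-formula$^{22}$. Unlike the results with two sets of proxies, Result 5 does not allow the recorded measurements themselves to influence treatment.

## 5 Proximal g-computation by minimum distance

Identification that relies on the shape of a support might be too fragile for estimation. We show that it is Hölder stable.

Consider design (a) with $L\in[0,1]^{d+2}$ and binary $A$ and $Y$, and assume (2) and A1 with $O=(A,Y)$. Let $\|h\|_{\rm Lip}$ be the supremum norm plus the Lipschitz constant. Fix an integer $m\geq1$ and constants $B,B_1,B_2,\dots$. Let $\Theta$ be the class of such models that satisfy the following bounds.

1. The density of $U$ lies between $1/B$ and $B$. Each summary maps the cube onto $[0,1]$, has first partial derivatives at least $1/B$ in absolute value, and has $C^r$ norm at most $B_r$ for every $r$.
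2. $\|K_jh\|_{\rm Lip}\le B\|h\|_{\rm Lip}$. There is a linear map $R_j$ on $C^m[0,1]$ with $K_jR_j\varphi=\varphi$, $R_j1=1$ and $\|R_j\varphi\|_{\rm Lip}\le B\|\varphi\|_{C^m}$.
3. $\Pr(A=a,Y=y\mid U=u)$ is $B$-Lipschitz in $u$, and $\Pr(A=a\mid U)\ge1/B$.

For example, Laplace errors reported on a logistic scale satisfy the second condition with $m=3$. Let $P_\theta$ and $\beta_\theta$ be the observed law and the counterfactual mean under $\theta$, and put $\rho(P,P')=\sup\{|Pf-P'f|:\|f\|_{\rm Lip}\le1\}$.

Given the empirical law $P_n$ of $n$ independent observations, choose $\widehat\theta\in\Theta$ measurably so as to minimize $\rho(P_\theta,P_n)$ to within $1/n$. Then evaluate the g-formula in the fitted model, $\widehat\beta(a)=\beta_{\widehat\theta}(a)$.

**Result 6.** *There are $C<\infty$ and $\gamma\in(0,1]$, depending only on $\Theta$, such that*
$$|\beta_\theta(a)-\beta_{\theta'}(a)|\le C\rho(P_\theta,P_{\theta'})^\gamma\quad\text{for all }\theta,\theta'\in\Theta.\tag{7}$$
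*Consequently $\sup_{\Theta}E|\widehat\beta(a)-\beta(a)|=O(n^{-\gamma/(d+4)})$. Moreover, for a constant $c_d$ depending only on $d$, the set*
$$\{\beta_\theta(a):\ \theta\in\Theta,\ \rho(P_\theta,P_n)\le c_d\,n^{-1/(d+4)}/\alpha\}$$
*covers $\beta(a)$ with probability at least $1-\alpha$ for every $n$ and every true model in $\Theta$. Its diameter is $O(n^{-\gamma/(d+4)})$.*

## 6 Discussion

The need for two full sets of proxies comes from the bridge equation, and is not inherent in the problem. In the designs studied here, an investigator who measures each of ten confounders once needs two further measurements, where the usual argument needs ten.

The saving has conditions. Each proxy must measure a single feature with an error that admits bridges, the confounder must have a bounded and rigid support, and most proxies must affect neither treatment nor outcome. Result 6 shows that a polynomial rate is attainable, but gives neither the optimal exponent nor a fast algorithm. We have also not determined whether, on the cube and with a binary outcome, the second summary is ever indispensable.

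## Appendix

### Proof of Result 1

By A1, for all bounded continuous $h_j$ and bounded $f$,
$$E\Big\{f(O)\prod_jK_jh_j(V_j)\Big\}=E'\Big\{f(O)\prod_jK_j'h_j(V_j')\Big\}.\tag{8}$$

We use A3 in the following form. Let $\{i,k\}\in\mathcal E$, let $C_l$ be closed sets, and let $F$ be continuous on $M$. Suppose that
$$E\Big\{F(V)f(O)\prod_{l\ne i,k}\varphi_l(V_l)\Big\}=0$$
for all bounded $f$ and all $\varphi_l\in C_c^\infty(\mathbb R\setminus C_l)$. By a monotone class argument, $F(V)\prod_l1(V_l\notin C_l)$ has conditional mean zero given $(V_{-ik},O)$. By A3 and continuity, $F$ vanishes on $\{v\in M:v_l\notin C_l\text{ for }l\neq i,k\}$.

*Step 1: transfer operators.* Suppose that $K_ih=0$, and choose $\{i,k\}\in\mathcal E$. In (8), take $h_i=h$ and $h_k=1$, and let the other $h_l$ be bridges, in the second model, of arbitrary smooth functions. A3 gives $K_i'h=0$. The converse holds by symmetry.

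We may therefore define $T_j\varphi=K_j'h$, where $h$ is any bridge of $\varphi$ in the first model. Define $T_j'$ symmetrically. Both maps are linear and fix constants.

The map sending $\varphi\in C^\infty(\mathbb R)$ to its class of bridges, in the Banach space of bounded continuous functions modulo $\ker K_j$, has a closed graph. It is therefore continuous. Hence, for some $m$ and some compact interval on which the norm is taken,
$$\sup|T_j\varphi|\le C\|\varphi\|_{C^m}.$$
For $x'\in I_j'$, the functional $\varphi\mapsto T_j\varphi(x')$ is thus a distribution of order at most $m$. Its support $s_j(x')$ is a subset of $I_j$, and is nonempty because $T_j1=1$. Define $s_j'(x)\subset I_j'$ for $x\in I_j$ in the same way.

*Step 2: a shadow system.* Call closed sets $C\subset I_j$ and $C'\subset I_j'$ *linked* if $s_j(x')\subset C$ for all $x'\in C'$ and $s_j'(x)\subset C'$ for all $x\in C$. Equivalently:

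- $T_j\varphi=0$ on $C'$ for all $\varphi\in C_c^\infty(\mathbb R\setminus C)$, and
- $T_j'\varphi'=0$ on $C$ for all $\varphi'\in C_c^\infty(\mathbb R\setminus C')$.

Let $\mathcal C_j$ consist of the sets $C$ that are linked to some $C'$. It contains $\varnothing$ and $I_j$. The first description shows stability under intersections, and the second shows stability under closures of unions.

Let $C$ be the shadow (3), with $C_l$ linked to $C_l'$. Choose a smooth $\psi$ with $\{\psi\ne0\}=G$, and a bridge $h_k$ of $\psi$ in the first model. Put
$$C'=\operatorname{cl}\,\pi_i\{v'\in M':\ T_k\psi(v_k')\ne0,\ v_l'\notin C_l'\text{ for all }l\ne i,k\}.$$
We claim that, for bounded continuous $h$,
$$K_ih=0\text{ on }C\iff K_i'h=0\text{ on }C'.\tag{9}$$

Assume the left side. Let $h_l$ be a bridge, in the second model, of $\varphi_l'\in C_c^\infty(\mathbb R\setminus C_l')$. Then $K_lh_l=T_l'\varphi_l'$ vanishes on $C_l$. Hence $K_ih(v_i)\psi(v_k)\prod_lK_lh_l(v_l)$ vanishes on all of $M$. By (8) and A3 in the second model, $K_i'h(v_i')\,T_k\psi(v_k')=0$ whenever $v'\in M'$ has $v_l'\notin C_l'$ for all $l\neq i,k$. This gives the right side. The converse is the same argument, with bridges in the first model of $\varphi_l\in C_c^\infty(\mathbb R\setminus C_l)$.

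Applying (9) to bridges shows that $C$ and $C'$ are linked. So $(\mathcal C_j)$ is a shadow system for $M$. By symmetry, the linked sets $C'$ form one for $M'$.

*Step 3: locality.* By A4, every singleton in either model is linked to some set. Thus $x'\in s_j'(x)$ implies $s_j(x')=\{x\}$, and $x\in s_j(x')$ implies $s_j'(x)=\{x'\}$. All supports are nonempty, so there is a bijection $\sigma_j:I_j'\to I_j$ with $s_j(x')=\{\sigma_jx'\}$ and $s_j'(x)=\{\sigma_j^{-1}x\}$.

Suppose that $x_n'\to x'$ and $\sigma_jx_n'\to y\ne\sigma_jx'$. Take $\varphi$ equal to 1 near $\sigma_jx'$ and to 0 near $y$. Then $T_j\varphi(x')=1$, while $T_j\varphi(x_n')=0$ for large $n$, contradicting the continuity of $T_j\varphi$. By compactness, $\sigma_j$ is a homeomorphism.

A distribution of order at most $m$ supported at one point is a linear combination of derivatives of order at most $m$ at that point$^{23}$. Therefore
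$$T_j\varphi(\sigma_j^{-1}x)=\sum_{r=0}^mb_{jr}(x)\varphi^{(r)}(x),\qquad b_{j0}=1.$$
Applying this to polynomials shows that the $b_{jr}$ are continuous.

Let $\widetilde V=\sigma(V')$, with support $\widetilde M$. We have $\widetilde M\subset M$. Indeed, if $v'\in M'$ and $\sigma(v')\notin M$, take narrow nonnegative smooth bumps $\varphi_j'$ at $v_j'$. Then $\prod_jT_j'\varphi_j'(V_j)=0$ while $E'\prod_j\varphi_j'(V_j')>0$, contradicting (8).

*Step 4: the derivatives vanish.* Put $b_\alpha(v)=\prod_jb_{j\alpha_j}(v_j)$. By (8),
$$E\{f(O)F(V)\}=E'\Big\{f(O)\sum_\alpha b_\alpha(\widetilde V)\,\partial^\alpha F(\widetilde V)\Big\}\tag{10}$$
for products $F=\prod_j\varphi_j$. By polynomial approximation, (10) holds for all smooth $F$.

Let $r_j(x)$ be the largest $r$ with $b_{jr}(x)\ne0$. Choose $v\in\widetilde M$ maximizing $q=\sum_jr_j(v_j)$. Each $r_j$ is lower semicontinuous, so maximality makes each of them constant on a neighborhood of $v$ in $\widetilde M$.

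Near $v$, the set $M$ lies in a smooth $d$-dimensional manifold. Every row of the Jacobian of $g$ is a combination of the others, so this manifold has a normal vector at $v$ with no zero entry. Hence there is a smooth $\Phi$ that vanishes on $M$ near $v$ and has $\partial_j\Phi(v)\ne0$ for all $j$.

Suppose that $q\ge1$. In (10), take $f=1$ and $F=\chi\Phi^q$, with $\chi$ a narrow nonnegative bump at $v$. The left side is zero. All derivatives of $F$ of order below $q$ vanish on $M$, so the right side equals
$$q!\,E'\Big[\chi(\widetilde V)\prod_jb_{jr_j}(\widetilde V_j)\{\partial_j\Phi(\widetilde V)\}^{r_j}\Big].$$
The product has a constant nonzero sign near $v$, so this is nonzero. The contradiction shows that $q=0$. Thus $T_j\varphi=\varphi\circ\sigma_j$, and by (10), $(\widetilde V,O)$ has the law of $(V,O)$.

*Step 5: the error laws.* In (8), let $h_i$ be arbitrary and let the other $h_l$ be bridges in the first model. By Step 4 and A3, $K_ih_i=(K_i'h_i)\circ\sigma_i^{-1}$. The result now follows from A1. ∎

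### Proof of Result 2

In each design, $V_{-ik}$ determines $U$ for $\{i,k\}\in\mathcal E$, which gives A3.

Fix a shadow system, and call $x\in I_j$ *resolved* if $\{x\}\in\mathcal C_j$. The closure of any set of resolved points belongs to $\mathcal C_j$. If $x\in I_i$ is unresolved, the smallest member of $\mathcal C_i$ containing $x$ contains another point, which we denote by $x^\dagger$. Applying (3) with $G=(v_k-1/n,v_k+1/n)$ gives the following rule.

> **(R)** Let $v\in M$ have $v_i$ unresolved, let $\{i,k\}\in\mathcal E$, and let $C_l^n\in\mathcal C_l$ be sets not containing $v_l$, for $l\ne i,k$ and $n\geq 1$. Then there are $w^n\in M$ with $w_i^n\to v_i^\dagger$, $w_k^n\to v_k$ and $w_l^n\notin C_l^n$.

Write $w$ for a limit point of $(w^n)$. If all of $I_l$ is resolved, we can force $w_l=v_l$ by taking $C_l^n=\{x\in I_l:|x-v_l|\ge1/n\}$. Consequently, if $V_i$ is a function of features whose values are all resolved, then all of $I_i$ is resolved.

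*Design (a).* Let $j\le d$, and suppose that $x\in I_j$ is unresolved. By (R) with $k=d+1$, the range of $V_{d+1}$ on $\{U_j=x\}$ is contained in its range on $\{U_j=x^\dagger\}$. Both endpoints of this range move strictly in the same direction with $x$, so this is impossible. Hence all values of $V_1,\dots,V_d$ are resolved, and then so are those of the summaries.

*Design (b).* Order the parts so that the partial derivatives of the summary increase with the index. Let $j\le d$, and suppose that all values of the earlier parts are resolved. Consider the range of the summary on $\{V_1=\dots=V_{j-1}=0,\ V_j=x\}$. Its endpoints are attained by placing the remaining mass $1-x$ on part $j+1$ and on part $d+1$. Both are strictly decreasing in $x$. If $x$ were unresolved, (R) with the earlier parts held at zero would make two such ranges nested. So all of $I_j$ is resolved. Induction covers the first $d$ parts, which determine the remaining features.

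*Design (c).* Any three of the gradients $\nabla g_l$ are linearly independent, and distinct points of $M$ differ in at least three coordinates. Call $V_1$ the *height*. It attains its maximum $t^*$ at a single point $u^*$. Put $v^*=g(u^*)$.

*(i) Highest points of level sets.* By the Morse lemma, the boundary has coordinates $y\in\mathbb R^{d-1}$ near $u^*$ in which the height is $t^*-|y|^2$. For $l\ne1$, let $\lambda_l\ne0$ be the gradient of $g_l$ at $u^*$ in these coordinates.

For $x$ near $v_l^*$, a highest point of $\Omega\cap\{g_l=x\}$ lies on the boundary near $u^*$. It solves the Lagrange equations $y=\eta\nabla_yg_l(y)$ and $g_l(y)=x$. By the implicit function theorem it is unique and smooth in $x$, with derivative $\lambda_l/|\lambda_l|^2$ at $v_l^*$. Denote its image in $M$ by $\Gamma_l(x)$.

*(ii) For all $t<t^*$ close to $t^*$, $I_1\cap(-\infty,t]\in\mathcal C_1$.* For $l\ne1$, let $G_l$ be the complement of $\pi_l\{v\in M:v_1\ge t\}$. The shadow of $\{v_l\in G_l\}$ on the first coordinate lies in $(-\infty,t]$. It suffices to show that these shadows cover all heights below $t$.

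The heights along $\Gamma_2$ cover an interval $(t_0,t^*]$, and a point of $\Gamma_2$ with height below $t$ has its second coordinate in $G_2$. Next, the points of $M$ with height at most $t_0$ have $(v_2,\dots,v_p)$ bounded away from $(v_2^*,\dots,v_p^*)$, while $\{v\in M:v_1\ge t\}$ shrinks to $v^*$ as $t\uparrow t^*$. So for $t$ close to $t^*$, each of these points has $v_l\in G_l$ for some $l$.

*(iii) For $i\ne1$, all values near $v_i^*$ are resolved.* The vectors $\lambda_l$, $l\ne1,i$, span $\mathbb R^{d-1}$. Choose $l$ with $\lambda_i\cdot\lambda_l\ne0$. Then the $i$th coordinate of $\Gamma_l$ covers a neighborhood of $v_i^*$.

Suppose that $v=\Gamma_l(x)$ is close to $v^*$ and that $v_i$ is unresolved. Apply (R) with $k=l$, with $C_1^n=I_1\cap(-\infty,v_1-1/n]$ for large $n$, and with the other sets empty. Then $w_l=v_l$ and $w_1\ge v_1$, so $w=v$ by the uniqueness in (i). This contradicts $w_i=v_i^\dagger\ne v_i$.

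*(iv) All values are resolved.* Suppose that some $v\in M$ has an unresolved coordinate $i\ne1$. Let $s$ be the supremum of the heights of such points. By (iii), $s<t^*$.

For such a $v$, apply (R) with $k=1$, taking $C_l^n$ to be the closure of the set of resolved points at distance at least $1/n$ from $v_l$. The limit $w$ differs from $v$ and has the same height, so it differs from $v$ in two coordinates other than $1$ and $i$. Along a subsequence, those two coordinates of $w^n$ are unresolved. Letting $v_1\to s$, we obtain distinct $l,l'\ne1$ and points $u^n\to u$ of $\Omega$ such that $g_1(u)=s$ and both $g_l(u^n)$ and $g_{l'}(u^n)$ are unresolved.

For at least one of the two indices, say $l$, there is a direction $e$ at $u$ with $\nabla g_l\cdot e=0$ and $\nabla g_1\cdot e>0$ that points strictly into $\Omega$. This is clear if $u$ is interior. Otherwise let $\nu$ be the outward normal. If no such direction existed for either index, the theorem of the alternative would give
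$$\nu=c\nabla g_1+\eta\nabla g_l=c'\nabla g_1+\eta'\nabla g_{l'},\qquad c,c'\ge0.$$
Independence of the three gradients forces $\nu=c\nabla g_1$. Then $u=u^*$, contradicting $s<t^*$.

Extend $e$ to a smooth vector field near $u$ that is tangent to the level sets of $g_l$. For large $n$, its flow from $u^n$ for a fixed short time stays in $\Omega$, keeps the unresolved value $g_l(u^n)$, and raises the height by a fixed amount. This contradicts the definition of $s$. So all values of $V_2,\dots,V_p$ are resolved, and these features determine $V_1$. ∎

### Proof of Result 3

Take two models with the same observed law. By Result 1, we may relabel the second so that $(V,L)$ has the same law in both. Conditioning on $V$ is equivalent to conditioning on $U$.

For bounded $f$, (4) gives
$$E\{f(A,Z)\mid W,N\}=E[E\{f(A,Z)\mid V\}\mid W,N].$$
By the first part of (5), $E\{f(A,Z)\mid V\}$ is the same in both models. By (4), so is the law of $(V,A,Z,N)$. Next, (4) gives
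$$E(Y\mid Z,N,A=a)=E\{\mu(a,U)\mid Z,N,A=a\}.$$
By the second part of (5), $\mu(a,U)$ is the same function of $V$ in both models. Hence so is $\beta(a)$.

Finally, suppose that the features measured by $N$ determine $U$. Integrate the equations in (5) against products of bridges in the components of $N$. They give $F(U)=0$ and $F(U)\Pr(A=a\mid U)=0$, respectively, and positivity completes the proof. ∎

### Proof of Result 4

Let $\lambda$ be the uniform law on the simplex. For continuous functions on $[0,1]$, write $(\varphi*\psi)(x)=\int_0^x\varphi(t)\psi(x-t)\,dt$ and $\mathcal J\varphi=1*\varphi$. Then
$$\int\prod_j\varphi_j(v_j)\,d\lambda=d!\,(\varphi_1*\dots*\varphi_{d+1})(1).$$
Put $(n_1,\dots,n_{d+1})=(1,-2,1,0,\dots,0)$, $S_j=\exp(\epsilon n_j\mathcal J)$ and $Q=v_1-v_3$. We claim that, for all constants $c_0,c_1$,
$$\int(c_0+c_1Q)\prod_jS_j\varphi_j(v_j)\,d\lambda=\int(c_0+c_1Q)\prod_j\varphi_j(v_j)\,d\lambda.\tag{11}$$
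The operator $\mathcal J$ can be moved from one factor of a convolution to any other, and $\sum_j n_j=0$. This proves (11) when $c_1=0$. Let $X$ denote multiplication by the argument. Since $X\mathcal J-\mathcal JX=\mathcal J^2$, we have $XS_j=S_j(X+\epsilon n_j\mathcal J^2)$. The extra terms produced by $v_1$ and by $v_3$ cancel because $n_1=n_3$. This proves (11).

Let $K$ be the operator of the density $k(\ell\mid x)=\tfrac12e^{-|\ell-x|}$, and put $D_j=S_j1$. In model $\epsilon$, let $V$ have density $\prod_jD_j(v_j)$ with respect to $\lambda$, and let
$$K_j^\epsilon h=S_jKh/D_j.$$
As $x$ ranges over $[0,1]$, $k(\ell\mid x)$ varies by a factor of at most $e$. Also $\|S_j-I\|\le e^{1/5}-1<1/e$ in the supremum norm. Thus $S_jk(\ell\mid\cdot)>0$, so $D_j>0$ and $K_j^\epsilon$ is a Markov kernel. The density of $V$ is smooth, and integrates to one by (11). A bridge of $\varphi$ is $\psi-\psi''$, where $\psi$ is a compactly supported smooth extension of $S_j^{-1}(D_j\varphi)$.

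For every $\epsilon$, generate $(A,Y)$ according to (2), independently of $L$ given $V$, with
$$\Pr(A=1\mid V)=\frac{2+Q}4,\qquad \mu(1,U)=\frac1{4+2Q},\qquad \mu(0,U)=\int\frac{d\lambda}{4+2Q}.$$
All four probabilities $\Pr(A=a,Y=y\mid V)$ are affine in $Q$. By (11) with $\varphi_j=Kh_j$, the observed law does not depend on $\epsilon$.

The effect $\beta(1)-\beta(0)$ is zero at $\epsilon=0$. Since $D_j(x)=1+\epsilon n_jx+O(\epsilon^2)$, its derivative there is
$$\int\frac{v_1-2v_2+v_3}{4+2Q}\,d\lambda.$$
Represent $\lambda$ by normalized independent exponential variables. Then $(|Q|,2\min(v_1,v_3),v_2,v_4,\dots)$ is again uniform on the simplex, and is independent of the symmetric sign of $Q$. Hence $E_\lambda(v_1-2v_2+v_3\mid Q)=\{(d+1)|Q|-1\}/d$, and the derivative equals
$$\frac{d+1}d\operatorname{cov}_\lambda\Big(|Q|,\frac1{4-Q^2}\Big).$$
This is positive, because $1/(4-Q^2)$ is strictly increasing in $|Q|$. ∎

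### Proof of Result 5

Apply Results 1 and 2(a) in dimension $dJ$, with $O=(\overline A,Y)$. The law of $(\overline U,\overline A,Y)$ is identified up to a separate relabeling of each coordinate of $\overline U$. Such a relabeling preserves the $\sigma$-field generated by each history $\overline U(t)$, and therefore leaves (6) unchanged. ∎

### Proof of Result 6

Suppose that (7) fails for all $C$ and $\gamma$. Then for each integer $i\geq 1$ there are two models in $\Theta$ with $|\beta-\beta'|>i\,\rho(P,P')^{1/i}$. Put $\varepsilon=|\beta-\beta'|/i$, so that $0<\varepsilon\le1/i$ and $\rho(P,P')<\varepsilon^i$.

We use the language of moderate and negligible sequences$^{24}$ to avoid tracking exponents. Every object below is a sequence indexed by $i$, and inequalities are required to hold for all $i$ in some member of a fixed free ultrafilter. A sequence of numbers is

- *negligible*, written $\approx0$, if its modulus is at most $\varepsilon^c$ for every fixed $c$;
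- *appreciable* if it is not negligible, so that its modulus exceeds $\varepsilon^c$ for some $c$;
- *moderate* if its modulus is at most $\varepsilon^{-c}$ for some $c$.

A function is negligible if its supremum norm is, and moderate if its Lipschitz norm is. Thus $Pf\approx P'f$ for moderate $f$. A bound proved for every sequence of points or functions holds uniformly, since one may choose nearly worst cases. A *bump* is a fixed smooth compactly supported function, with values in $[0,1]$ and equal to 1 near its center, rescaled to some width $\varepsilon^c$.

We shall prove that $\beta\approx\beta'$, which contradicts $|\beta-\beta'|=i\varepsilon$.

Here $g$ and $g'$ denote the first summary in the two models. After reflecting coordinates, both are increasing in every argument. Put $T_j=K_j'R_j$ and $T_j'=K_jR_j'$. These maps fix constants and have norm at most $B^2$ from $C^m$ to the Lipschitz functions.

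*Step 1: vanishing products.* For $j\le d$ and moderate $h,\tilde h$, we claim that, as functions on the cube,
$$K_jh(u_j)\,K_{d+1}\tilde h(g(u))\approx0\iff K_j'h(u_j')\,K_{d+1}'\tilde h(g'(u'))\approx0.\tag{12}$$
Suppose that the second product is appreciable at some point. Being moderate, it keeps its sign and at least half its size on a ball of some radius $\varepsilon^c$. The features other than $j$ and $d+1$ form a bi-Lipschitz map of the cube. A product of sufficiently narrow bumps in those features is therefore supported in the ball and has appreciable mean.

Multiply $h(L_j)\tilde h(L_{d+1})$ by the images of these bumps under the maps $R_l'$. The result is a moderate function with appreciable mean under $P'$, and hence under $P$. So the first product is not negligible. Symmetry gives (12).

*Step 2: approximate locality for $j\le d$.* Drop the index $j$ from $T_j$. Fix $x'\in[0,1]$ and $\delta=\varepsilon^c$. Let $\varphi'$ be a bump at $x'$, supported within $\delta$ of it. By (12) with $\tilde h=1$, $T'\varphi'(x)$ is appreciable at some $x$. We claim that
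$$|T\varphi(x')|\le C\delta\quad\text{if }\|\varphi\|_{C^m}\le1\text{ and }\varphi=0\text{ on }[x-\delta,x+\delta].\tag{13}$$
Split $\varphi$ into its left and right parts. They are treated symmetrically, so assume that $x>\delta$ and that $\varphi=0$ on $[x-\delta,1]$. Let $s=\max\{g(u):u_j=x-\delta\}$ and $\psi(t)=(t-s)_+^{m+1}$.

Then $\varphi(u_j)\psi(g(u))$ vanishes identically. On the other hand, $T'\varphi'(u_j)\psi(g(u))$ is appreciable at the point with $u_j=x$ and all other coordinates equal to 1, where $g\ge s+\delta/B$. By (12), there is a point $w'$ at which $\varphi'(w_j')\,T_{d+1}\psi(g'(w'))$ is appreciable and $T\varphi(w_j')\,T_{d+1}\psi(g'(w'))\approx0$. Thus $|w_j'-x'|\le\delta$ and $T\varphi(w_j')\approx0$. The Lipschitz bound on $T\varphi$ gives (13).

Define $b_r(x',x)=T\{(\cdot-x)^r/r!\}(x')$, which is uniformly bounded and Lipschitz in both arguments. Define also
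$$\Delta(x',x)=\sup_{\|\varphi\|_{C^{m+1}}\le1}\Big|T\varphi(x')-\sum_{r=0}^mb_r(x',x)\varphi^{(r)}(x)\Big|.$$
Using a cutoff at scale $\delta$, split the Taylor remainder of $\varphi$ at $x$ into two parts. One has $C^m$ norm $O(\delta)$. The other has bounded $C^m$ norm and vanishes within $\delta$ of $x$. So (13) gives $\Delta(x',x)\le C\delta$.

Let $\sigma_jx'$ be the least minimizer of the continuous function $\Delta(x',\cdot)$. Since $c$ was arbitrary, $\Delta(x',\sigma_jx')\approx0$ uniformly in $x'$. Define $\sigma_j'$ symmetrically.

Testing with a function equal to 1 near $x$ and to 0 near $y$ gives, for all arguments,
$$|x-y|^{m+1}\le C\{\Delta(x',x)+\Delta(y',y)+|x'-y'|\}.$$
Hence $\sigma_j$, and likewise $\sigma_j'$, is Hölder continuous up to a negligible error. The point $x$ found above lies within $C\delta^{1/(m+1)}$ of $\sigma_jx'$. It also satisfies $|\sigma_j'x-x'|\le\delta$, since otherwise $T'\varphi'(x)\approx0$. As $c$ is arbitrary, $\sigma_j'\sigma_jx'\approx x'$. Symmetrically, $\sigma_j\sigma_j'x\approx x$.

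With $\sigma=(\sigma_1,\dots,\sigma_d)$, we obtain the following property.

> **(H)** For every $c$ there is $c_1$ such that, if either of $|u'-w'|$ and $|\sigma u'-\sigma w'|$ is at most $\varepsilon^{c_1}$, then the other is at most $\varepsilon^c$.

*Step 3: approximate locality for the summary.* Fix $u'$ and $\delta=\varepsilon^c$. Let $\psi$ have $\|\psi\|_{C^m}\le1$ and vanish within $\delta$ of $g(\sigma u')$. By Step 2, for sufficiently narrow bumps $\varphi_j'$ at $u_j'$,
$$\psi(g(u))\prod_{j\le d}T_j'\varphi_j'(u_j)\approx0.$$
Therefore $E'\{T_{d+1}\psi(g'(U'))\prod_j\varphi_j'(U_j')\}\approx0$. Dividing by the appreciable number $E'\prod_j\varphi_j'(U_j')$ and using the Lipschitz bound gives $|T_{d+1}\psi(g'(u'))|\le C\delta$. As in Step 2, the function $\Delta$ associated with $T_{d+1}$ is negligible at $(g'(u'),g(\sigma u'))$, uniformly in $u'$.

*Step 4: the derivatives are negligible.* Put $\tau(u')=(\sigma u',g(\sigma u'))$. Let $b_{jr}(u')$, $j\le d+1$, be the coefficients obtained in Steps 2 and 3, and put $b_\alpha=\prod_jb_{j\alpha_j}$. For $|f|\le1$,
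$$E\{f(A,Y)F(U,g(U))\}\approx E'\Big\{f(A,Y)\sum_\alpha b_\alpha(U')\,\partial^\alpha F(\tau(U'))\Big\}.\tag{14}$$
Indeed, for $F=\prod_j\varphi_j$ the difference is at most a fixed negligible number times $\prod_j\|\varphi_j\|_{C^{m+1}}$. By the Fourier series of a smooth periodic extension, (14) holds for every $F$ whose derivatives of each order are moderate.

Let $q$ be the largest $|\alpha|$ for which $b_\alpha$ is not negligible. Choose $\alpha$ and $u'$ with $|\alpha|=q$ and $b_\alpha(u')$ appreciable. If $r>\alpha_j$, then $b_{jr}(u')\approx0$, since otherwise $q$ could be increased. So every other coefficient of total order $q$ is negligible at $u'$. With $\xi=(-\nabla g,1)$, the function
$$\Psi(w')=\sum_{|\kappa|=q}b_\kappa(w')\,\xi(\sigma w')^\kappa$$
is therefore appreciable at $u'$.

By (H), for a sufficiently narrow bump $\chi$ at $\sigma u'$, we have $\Psi(w')/\Psi(u')\ge1/2$ wherever $\chi(\sigma w')\ne0$. Also by (H), $E'\chi(\sigma U')$ is appreciable.

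If $q\ge1$, take $f=1$ and $F(u,t)=\chi(u)\{t-g(u)\}^q$ in (14). This gives $0\approx q!\,E'\{\chi(\sigma U')\Psi(U')\}$, a contradiction. So $q=0$, and
$$E\{f(A,Y)\chi(U)\}\approx E'\{f(A,Y)\chi(\sigma U')\}\tag{15}$$
for every $\chi$ whose derivatives of each order are moderate.

*Step 5: conclusion.* Use ever narrower bumps at $\sigma u'$ in (15), and divide by the case $f=1$. By (H) and the Lipschitz bounds,
$$\Pr(A=a,Y=y\mid U=\sigma u')\approx{\Pr}'(A=a,Y=y\mid U'=u').$$
Hence $\mu(a,\sigma u')\approx\mu'(a,u')$ uniformly. Now apply (15) to mollifications of the Lipschitz function $\mu(a,\cdot)$ at scales $\varepsilon^c$, for every $c$. This gives $\beta\approx E'\mu(a,\sigma U')\approx\beta'$, and (7) is proved.

For laws on $[0,1]^D$ with $D\ge3$, the expected 1-Wasserstein distance between $P_n$ and $P$ is at most $n^{-1/D}$ times a constant depending only on $D$.$^{25}$ That distance dominates $\rho$, so $E\rho(P_n,P)\le c_d\,n^{-1/(d+4)}$. Since $\rho(P_{\widehat\theta},P)\le2\rho(P_n,P)+1/n$, the rate follows from (7) and Jensen's inequality. Coverage follows from Markov's inequality, and the bound on the diameter follows from (7). ∎
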